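\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddi}{\mathrm{d}^\diamond}
\newcommand{\sk}{\delta^\diamond}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\pv}{p\text{\rm-var}}
\newcommand{\qv}{q\text{\rm-var}}
\newcommand{\rv}{\rho\text{\rm-var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
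\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the Skorohod--Stratonovich formula]
{A short proof of the Skorohod--Stratonovich formula for controlled processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Tindel computed the difference between the rough integral and the Skorohod integral of a process controlled by a Gaussian $p$-rough path, $2<p<3$. We derive their formula from a single estimate on step approximations of paths in a Hilbert space, which follows from the one-dimensional Young inequality. Applied to the integrand, the estimate gives the convergence of the Skorohod sums. Applied to the noise, it disposes of the second order terms. The proof needs no multidimensional Young integral and no second order expansion of the integrand.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

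\section{Introduction}

Section~\ref{sec:background} reviews the known correction formulae. Section~\ref{sec:main} describes the result and the idea of the proof, and Section~\ref{sec:notation} fixes the notation.

\subsection{Background}\label{sec:background}

Let $x$ be a centered Gaussian process in $\R^d$ whose components are independent with common covariance $R$, and put $R_t=R(t,t)$. One can integrate a process $y$ against $x$ path by path, using a rough path $\bx$ above $x$, or by duality, using Malliavin calculus. For Brownian motion these constructions extend the integrals of Stratonovich and It\^o respectively. For other Gaussian processes their difference has been computed in several settings.

\begin{enumerate}[wide,labelindent=0pt,label=\textit{(\roman*)},itemsep=.08in]
\item For $y=\nabla f(x)$, Hu, Jolis and Tindel \cite{HJT} used Wick--Riemann sums to show that the difference is $\frac12\int_0^t\Delta f(x_r)\,\dd R_r$. Liu \cite{Liu} extended this to a wider class of covariances.

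\item Cass and Lim \cite{CL} treated solutions of $\dd y=\sigma(y)\,\dd\bx$ for $p<3$ and found an additional term, which is a double integral against $R$. In \cite{CL2} they reached $p<4$ for Volterra processes.

\item Song and Tindel \cite[Theorem 3.1]{ST} considered a second order controlled process $y$ with Gubinelli derivative $y^x$. Under variation bounds on $y$ and on its Malliavin derivative $\bd y$, their formula reads
\begin{multline}\label{eq:main}
\int_0^t y_r\,\dd\bx_r=\int_0^t y_r\,\ddi x_r+\frac12\sum_{i=1}^d\int_0^t y_r^{x;ii}\,\dd R_r\\
+\sum_{i=1}^d\int_{\cs_2([0,t])}\big(\bd^i_{r_1}y^i_{r_2}-y^{x;ii}_{r_2}\big)\,\dd R(r_1,r_2),
\end{multline}
where $\cs_2([0,t])=\{0\le r_1<r_2\le t\}$. We know of no other proof at this level of generality.

\item Ohashi and Russo \cite{OR} obtained a related formula by regularization. They assume that $\partial^2R$ is a non-positive measure off the diagonal and that $y^x$ is Malliavin differentiable.
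\end{enumerate}

\subsection{Main result and strategy}\label{sec:main}

Theorem~\ref{thm} below gives \eqref{eq:main} for the Gaussian processes and under the variation bounds of \cite{ST}. The process $y$ only has to be controlled to first order, and no moment or Malliavin derivative of $y^x$ is required. Two conventions are taken from the proof in \cite{ST}. Formula \eqref{eq:main} concerns integrands with $\bd_ry_s=0$ for $r>s$, and its last integral is the limit of the sums obtained by discretizing $r_2$. We prove that this limit exists in probability. It equals the two-dimensional Young integral whenever the latter exists. Theorem~\ref{thm} also gives the correction for anticipating integrands. Remarks~\ref{rmk:integral} and~\ref{rmk:adapted} discuss these points.

As in \cite{CL,HJT,ST}, we subtract a discrete Skorohod integral from a compensated Riemann sum. The algebra is short, and the work lies in two limits along partitions $\pi=(t_k)$:
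\begin{equation}\label{eq:two}
\sum_k y_{t_k}\1_{[t_k,t_{k+1})}\to y\ \text{ in }\D^{1,2}(\ch^d),
\qquad
\sum_k y^{x;ij}_{t_k}\big(\bx^{2;ji}_{t_kt_{k+1}}-\E\,\bx^{2;ji}_{t_kt_{k+1}}\big)\to0 .
\end{equation}
In \cite{ST} the first limit rests on a Young inequality in four variables and on two-dimensional controls. The second rests on separate covariance computations and on the discrete rough path estimates of \cite{LT}.

Our observation is that both limits come from the same estimate. Lemma~\ref{lem:key} bounds the distance in $\ch\otimes E$ between a path in a Hilbert space $E$ and its step approximation. Take $E=\D^{1,2}$. For the path $y$, the lemma is the first limit in \eqref{eq:two}. For the path $x$, the Skorohod integral of the approximation error is exactly the sum of the centered iterated integrals. The lemma makes this sum small in a H\"older norm of order larger than $1-1/p$, and Young's inequality then inserts the weights $y^x$.

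Several ingredients have been used before. Regarding the integrand as a H\"older path in $\D^{1,2}$ goes back at least to Al\`os, Mazet and Nualart \cite{AMN}. For fractional Brownian motion, Feyel and de La Pradelle \cite{FdlP} integrate such a path in a tensor product and then apply the divergence. The embedding of scalar paths of finite $p$-variation into $\ch$ is in \cite{CL}. The L\'evy area is written as a divergence in \cite{OR}, and Young's inequality is applied to weighted random sums in \cite{CNP,LT}. What we add is the local error bound \eqref{eq:error}, its one-dimensional proof, and its use for both limits. The argument depends on $1/p+1/\rho>1$, with $\rho$ as in Hypothesis~\ref{hyp}, and does not address $\rho\ge3/2$.

\subsection{Notation}\label{sec:notation}

For a partition $\pi=\{t_0<\dots<t_n\}$ of an interval we write $\Delta_k=[t_k,t_{k+1})$ and $|\pi|=\max_k|\Delta_k|$. Partitions are deterministic. For a path $u$ in a normed space, not necessarily continuous, we set $\delta u_{st}=u_t-u_s$ and
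\[
\|u\|_{\pv;I}=\sup_{\pi}\Big(\sum_k\|\delta u_{t_kt_{k+1}}\|^p\Big)^{1/p},
\qquad
\|u\|_{V^p;I}=\sup_{s\in I}\|u_s\|+\|u\|_{\pv;I},
\]
where $\pi$ runs over the partitions of $I$. We omit $I$ when it is the whole domain. For a function $K$ on $[0,T]^2$ we put
\[
K^{st}_{uv}=K(t,v)-K(t,u)-K(s,v)+K(s,u),\qquad
\|K\|_{\pv;[0,T]^2}=\sup\Big(\sum_{k,l}\big|K^{t_kt_{k+1}}_{v_lv_{l+1}}\big|^p\Big)^{1/p},
\]
the supremum being over pairs of partitions of $[0,T]$. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$. Constants $C$ do not depend on partitions, subintervals or integrands.

\section{Preliminary material}

We recall the standard facts that will be used, and prove the two estimates behind \eqref{eq:two}, namely Lemma~\ref{lem:key} and Proposition~\ref{prop:weighted}.

\subsection{Rough path above $x$}

The following assumption, which is that of \cite{CL,ST}, is in force throughout.

\begin{hypothesis}\label{hyp}
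The process $x$ is continuous, centered and Gaussian on $[0,T]$, with i.i.d.\ components and $x_0=0$. For some $\rho\in[1,\frac32)$ and all $s,t\in[0,T]$,
\begin{equation}\label{eq:hyp}
\|R(t,\cdot)-R(s,\cdot)\|_{\rv;[0,T]}\le C|t-s|^{1/\rho}.
\end{equation}
\end{hypothesis}

We fix $p\in(2\rho,3)$ and define $\ga,\ep>0$ by
\begin{equation}\label{eq:exponents}
2\ga=\frac1\rho=1-\frac1p+2\ep .
\end{equation}
Note that $p>2$ and $\ga>1/p$. By \eqref{eq:hyp} we have $|R^{st}_{uv}|\le C|t-s|^{2\ga}$ for all $u,v$. Expanding $\E(x^1_s+\delta x^1_{st})^2$ gives
\begin{equation}\label{eq:variance}
R_t-R_s=R^{st}_{st}+2R^{st}_{0s},
\end{equation}
so $t\mapsto R_t$ is $\frac1\rho$-H\"older continuous.

Summing the $\rho$-th powers of \eqref{eq:hyp} over a partition shows that $R$ has finite 2d $\rho$-variation. Hence $x$ has a canonical lift to a geometric $p$-rough path $\bx=(\delta x,\bx^2)$, see \cite[Chapter 15]{FV}. For $s<t$, the variable $\bx^{2;ji}_{st}$ is the limit in $L^2(\Omega)$ of the integrals $\int_s^t\delta x^j_{sr}\,\dd x^i_r$ computed for piecewise linear interpolations of $x$. Thus, along partitions $(v_l)$ of $[s,t]$ with mesh tending to $0$,
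\begin{equation}\label{eq:lift}
\bx^{2;ji}_{st}=\lim\sum_l\tfrac12\big(\delta x^j_{sv_l}+\delta x^j_{sv_{l+1}}\big)\,\delta x^i_{v_lv_{l+1}}\quad\text{in }L^2(\Omega).
\end{equation}
For $j=i$ the sum equals $\frac12(\delta x^i_{st})^2$. By \eqref{eq:variance} and independence,
\begin{equation}\label{eq:mean}
\E\,\bx^{2;ii}_{st}=\tfrac12(R_t-R_s)-R^{st}_{0s},\qquad \E\,\bx^{2;ji}_{st}=0\quad(j\ne i).
\end{equation}

\begin{definition}\label{def:controlled}
An $\R^d$-valued process $y$ is controlled by $x$, with $\R^{d\times d}$-valued derivative process $y^x$, if almost surely $y$ and $y^x$ are continuous with finite $p$-variation and the remainder $r_{st}=\delta y_{st}-y^x_s\,\delta x_{st}$ satisfies $\sup_\pi\sum_k|r_{t_kt_{k+1}}|^{p/2}<\infty$.
\end{definition}

The second order controlled processes of \cite{ST} are controlled in this sense, because $\bx^2$ has finite $\frac p2$-variation. The rough integral of a controlled process \cite{Gu,FH} is $\int_0^ty_r\,\dd\bx_r=\sum_i\int_0^ty^i_r\,\dd\bx^i_r$, where almost surely
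\begin{equation}\label{eq:rough}
\int_0^ty^i_r\,\dd\bx^i_r=\lim_{|\pi|\to0}S^i_\pi,\qquad
S^i_\pi=\sum_k\Big(y^i_{t_k}\,\delta x^i_{t_kt_{k+1}}+\sum_{j=1}^dy^{x;ij}_{t_k}\,\bx^{2;ji}_{t_kt_{k+1}}\Big).
\end{equation}

\subsection{One-dimensional Young integrals}

We use Young's theorem \cite{Yo} in the following form; see \cite[Chapter 3]{DN} for vector-valued paths. Here $f$ takes values in a Hilbert space. Either $g$ is real-valued, or it takes values in the same space and products are inner products.

\begin{theorem}[Young]
Let $f$ have finite $p$-variation and let $g$ be continuous with finite $q$-variation, where $1/p+1/q>1$. Then the Riemann--Stieltjes integral of $f$ against $g$ exists, and for every $\tau\in[s,t]$,
\begin{equation}\label{eq:young}
\Big\|\int_s^tf\,\dd g-f_\tau\,\delta g_{st}\Big\|\le C_{p,q}\,\|f\|_{\pv;[s,t]}\,\|g\|_{\qv;[s,t]}.
\end{equation}
In particular,
\begin{equation}\label{eq:young2}
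\Big\|\int_s^tf\,\dd g\Big\|\le C_{p,q}\,\|f\|_{V^p;[s,t]}\,\|g\|_{\qv;[s,t]}.
\end{equation}
\end{theorem}

\subsection{The Hilbert space associated to $x$}

Let $\ch$ be the Hilbert space generated by the indicators of intervals, with $\langle\1_{[s,t)},\1_{[u,v)}\rangle_\ch=R^{st}_{uv}$. If $E$ is another real Hilbert space, every $E$-valued step function defines an element of the Hilbert tensor product $\ch\otimes E$, and
\begin{equation}\label{eq:tensor}
\langle e\1_{[s,t)},e'\1_{[u,v)}\rangle_{\ch\otimes E}=\langle e,e'\rangle_E\,R^{st}_{uv}.
\end{equation}
Given $u:[a,b]\to E$ and a partition $\pi$ of $[a,b]$ with tags $\tau_k\in[t_k,t_{k+1}]$, we write
\[
u^\pi=\sum_ku_{\tau_k}\1_{\Delta_k}.
\]
When no tags are mentioned, $\tau_k=t_k$.

\begin{lemma}\label{lem:key}
Let $u:[a,b]\to E$ have finite $p$-variation. As $|\pi|\to0$, with arbitrary tags, $u^\pi$ converges in $\ch\otimes E$. Its limit, denoted by $u\1_{[a,b)}$, satisfies
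\begin{align}
\|u\1_{[a,b)}-u^\pi\|_{\ch\otimes E}&\le C\,|\pi|^{\ep}(b-a)^{\ga-\ep}\,\|u\|_{\pv;[a,b]},\label{eq:error}\\
\|u\1_{[a,b)}\|_{\ch\otimes E}&\le C\,(b-a)^{\ga}\,\|u\|_{V^p;[a,b]},\label{eq:embed}
\end{align}
with $C$ independent of $E$.
\end{lemma}

\begin{proof}
Put $M=\|u\|_{\pv;[a,b]}$. Let $\pi,\pi'$ be tagged partitions of mesh at most $h$, and let $v=u^\pi-u^{\pi'}$. This step function, extended to $b$ by left continuity, satisfies $\|v\|_{V^p}\le3M$. Define
\[
g_t=\int_a^bv_r\,R(t,\dd r)\in E .
\]
By \eqref{eq:young2} and \eqref{eq:hyp} we have $\|\delta g_{st}\|_E\le CM|t-s|^{1/\rho}$, and therefore $\|g\|_{\rv;[s,t]}\le CM|t-s|^{1/\rho}$. By \eqref{eq:tensor},
\[
\langle u^\pi,v\rangle_{\ch\otimes E}=\sum_k\langle u_{\tau_k},\delta g_{t_kt_{k+1}}\rangle_E ,
\]
which is a Riemann sum for $J=\int_a^b\langle u,\dd g\rangle_E$. We apply \eqref{eq:young} on each interval of $\pi$, then \eqref{eq:exponents} and H\"older's inequality:
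\[
\big|\langle u^\pi,v\rangle_{\ch\otimes E}-J\big|
\le CMh^{2\ep}\sum_k\|u\|_{\pv;[t_k,t_{k+1}]}\,|\Delta_k|^{1-1/p}
\le CM^2h^{2\ep}(b-a)^{1-1/p}.
\]
The same bound holds for $\pi'$, with the same $J$. Subtracting, we obtain
\[
\|u^\pi-u^{\pi'}\|^2_{\ch\otimes E}\le CM^2h^{2\ep}(b-a)^{2\ga-2\ep}.
\]
This proves the convergence, and \eqref{eq:error} follows as $|\pi'|\to0$. For \eqref{eq:embed}, take $\pi=\{a,b\}$ in \eqref{eq:error} and use $\|\1_{[a,b)}\|_\ch\le C(b-a)^\ga$.
\end{proof}

The element $u\1_{[a,b)}$ is linear in $u$ and additive over adjacent intervals. For $E=\R$ it is determined by the relations
\begin{equation}\label{eq:pairing}
\langle u\1_{[a,b)},\1_{[s,t)}\rangle_\ch=\int_a^bu_r\,\big(R(t,\dd r)-R(s,\dd r)\big),
\end{equation}
obtained by passing to the limit in \eqref{eq:tensor}. This is the usual way of regarding a function of finite $p$-variation as an element of $\ch$.

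\subsection{Malliavin calculus for Gaussian processes}\label{sec:malliavin}

The facts below can be found in \cite[Chapter 1]{Nu}. The process $x$ defines an isonormal process on $\ch^d$. Its Malliavin derivative is $\bd=(\bd^1,\dots,\bd^d)$, and $\D^{1,2}$ is a Hilbert space for the norm $\|G\|_{1,2}^2=\E\,G^2+\E\|\bd G\|^2_{\ch^d}$. The Sobolev space $\D^{1,2}(\ch)$ is $\ch\otimes\D^{1,2}$: both spaces are the completion of the finite sums $\sum_nG_nh_n$, with $h_n$ orthonormal in $\ch$, for the squared norm $\sum_n\|G_n\|_{1,2}^2$.

Let $\sk_i$ be the divergence with respect to $x^i$, that is, the adjoint of $\bd^i$. For $w\in\D^{1,2}(\ch)$ and $G\in\D^{1,2}$,
\begin{align}
\|\sk_i(w)\|_2&\le\|w\|_{\ch\otimes\D^{1,2}},\label{eq:cont}\\
\sk_i(G\1_{[s,t)})&=G\,\delta x^i_{st}-\langle\bd^iG,\1_{[s,t)}\rangle_\ch.\label{eq:ibp}
\end{align}
The Skorohod integral is $\int_0^ty_r\,\ddi x_r=\sum_i\sk_i(y^i\1_{[0,t)})$.

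A real process $u$ may have finite $p$-variation both almost surely and as a path in $\D^{1,2}$. Lemma~\ref{lem:key} then defines $u\1_{[a,b)}$ twice, path by path with $E=\R$ and directly with $E=\D^{1,2}$. The two definitions agree, since each is the limit in probability of $u^\pi$ in $\ch$.

\subsection{Weighted sums in the second chaos}

We now apply Lemma~\ref{lem:key} to the noise. Since $\|\delta x^j_{st}\|^2_{1,2}=2R^{st}_{st}\le C|t-s|^{2\ga}$ and $\ga p>1$, the path $x^j:[0,T]\to\D^{1,2}$ has $p$-variation at most $C(b-a)^\ga$ on $[a,b]$.

\begin{proposition}\label{prop:weighted}
Fix $i,j$ and a partition $\pi$ of $[0,t]$. There is a random variable $\Lambda_\pi$ with $\|\Lambda_\pi\|_2\le C|\pi|^\ep$ such that, simultaneously for all $f:[0,t]\to\R$ of finite $p$-variation,
\begin{equation}\label{eq:weighted}
\Big|\sum_kf_{t_k}\big(\bx^{2;ji}_{t_kt_{k+1}}-\E\,\bx^{2;ji}_{t_kt_{k+1}}\big)\Big|\le\Lambda_\pi\|f\|_{V^p}.
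\end{equation}
\end{proposition}

\begin{proof}
If $G$ is a linear combination of values of $x$, the last term in \eqref{eq:ibp} is $\E[G\,\delta x^i_{st}]$. So the sum in \eqref{eq:lift} for an interval $[a,b]$, minus its mean, is $\sk_i$ of the average of the left-tagged and right-tagged approximations of $x^j-x^j_a$. Lemma~\ref{lem:key} and \eqref{eq:cont} allow us to pass to the limit:
\[
\bx^{2;ji}_{ab}-\E\,\bx^{2;ji}_{ab}=\sk_i\big((x^j-x^j_a)\1_{[a,b)}\big).
\]
For $b\in\pi$ let $F_b=\sum_{t_k<b}\big(\bx^{2;ji}_{t_kt_{k+1}}-\E\,\bx^{2;ji}_{t_kt_{k+1}}\big)$. Then, for $a<b$ in $\pi$,
\[
\delta F_{ab}=\sk_i\Big(x^j\1_{[a,b)}-\sum_{a\le t_k<b}x^j_{t_k}\1_{\Delta_k}\Big),
\]
and \eqref{eq:cont} and \eqref{eq:error} give
\begin{equation}\label{eq:F}
\|\delta F_{ab}\|_2\le C|\pi|^\ep(b-a)^{2\ga-\ep}.
\end{equation}
Interpolate $F$ linearly between the points of $\pi$. As $2\ga-\ep\le1$, the bound \eqref{eq:F} holds inside each interval of $\pi$. It then holds for all $a<b$, by splitting $[a,b]$ into at most three pieces.

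By \eqref{eq:lift}, $\delta F_{ab}$ lies in the second Wiener chaos, where $\|\cdot\|_m\le(m-1)\|\cdot\|_2$ for $m\ge2$. So \eqref{eq:F} holds in every $L^m(\Omega)$. Fix $\alpha\in(2\ga-2\ep,2\ga-\ep)$. By Kolmogorov's criterion, the $\alpha$-H\"older seminorm $[F]_\alpha$ has $L^2(\Omega)$ norm at most $C|\pi|^\ep$. The sum in \eqref{eq:weighted} equals $\int_0^tf^\pi\,\dd F$, and $\alpha+1/p>1$ by \eqref{eq:exponents}. Hence \eqref{eq:young2} with $q=1/\alpha$ gives the claim, with $\Lambda_\pi=C[F]_\alpha$.
\end{proof}

\section{Correction terms in the case $2<p<3$}

Let $y$ be a controlled process with $y^i_s\in\D^{1,2}$ for all $i$ and $s$. For a partition $\pi$ of $[0,t]$, set
\begin{equation}\label{eq:Q}
Q^i_\pi=\sum_k\big\langle\bd^iy^i_{t_k}-y^{x;ii}_{t_k}\1_{[0,t_k)},\,\1_{\Delta_k}\big\rangle_\ch .
\end{equation}
We call $y$ \emph{non-anticipating} if each $\bd y_s$ is given by a function $r\mapsto\bd_ry_s$ of finite $p$-variation that vanishes for $r>s$. In that case \eqref{eq:pairing} shows that
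\[
Q^i_\pi=\sum_k\int_0^{t_k}\big(\bd^i_ry^i_{t_k}-y^{x;ii}_{t_k}\big)\big(R(t_{k+1},\dd r)-R(t_k,\dd r)\big).
\]
These are the sums from which the last term of \eqref{eq:main} is obtained in \cite{ST}. Accordingly, for non-anticipating $y$ we write
\begin{equation}\label{eq:simplex}
\int_{\cs_2([0,t])}\big(\bd^i_{r_1}y^i_{r_2}-y^{x;ii}_{r_2}\big)\,\dd R(r_1,r_2)=\lim_{|\pi|\to0}Q^i_\pi\quad\text{in probability}.
\end{equation}
Finally, for a function $K$ on $[0,T]^2$ we put
\[
N(K)=|K(0,0)|+\|K(0,\cdot)\|_{\pv}+\|K(\cdot,0)\|_{\pv}+\|K\|_{\pv;[0,T]^2}.
\]

In the next statement, (A) is the assumption of \cite{ST}. Condition (B) is a variant that allows $\bd y$ to jump on the diagonal, and (C) is all that the proof uses.

\begin{theorem}\label{thm}
Assume Hypothesis~\ref{hyp} and let $2\rho<p<3$. Let $y$ be controlled by $x$ in the sense of Definition~\ref{def:controlled}, with $y^i_s\in\D^{1,2}$ for all $i$ and $s$. Suppose that one of the following conditions holds.
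\begin{enumerate}[label={\rm(\Alph*)},itemsep=.04in]
\item $\E\big[\|y\|^2_{\pv}+\|\bd_0y\|^2_{\pv}+\|\bd y\|^2_{\pv;[0,T]^2}\big]<\infty$.
\item $\bd_ry_s=K(r,s)\1_{\{r<s\}}$ for a random matrix-valued function $K$ on $[0,T]^2$, and $\E\big[\|y\|^2_{\pv}+N(K)^2\big]<\infty$.
\item Each path $y^i:[0,T]\to\D^{1,2}$ has finite $p$-variation.
\end{enumerate}
Let $t\in[0,T]$. Then $y\1_{[0,t)}\in\D^{1,2}(\ch^d)$, each $Q^i_\pi$ has a limit $Q^i_t$ in probability as $|\pi|\to0$, and almost surely
\begin{equation}\label{eq:general}
\int_0^ty_r\,\dd\bx_r=\int_0^ty_r\,\ddi x_r+\frac12\sum_{i=1}^d\int_0^ty^{x;ii}_r\,\dd R_r+\sum_{i=1}^dQ^i_t .
\end{equation}
In particular, \eqref{eq:main} holds when $y$ is non-anticipating.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:conditions} below we may assume (C). Fix $i$ and a partition $\pi$ of $[0,t]$. We compute $\sk_i((y^i)^\pi)$ by \eqref{eq:ibp} and subtract it from the sum $S^i_\pi$ of \eqref{eq:rough}. The terms $y^i_{t_k}\delta x^i_{t_kt_{k+1}}$ cancel. Centering $\bx^2$ with the help of \eqref{eq:mean}, we are left with
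\begin{multline}\label{eq:identity}
S^i_\pi-\sk_i\big((y^i)^\pi\big)
=\sum_{j=1}^d\sum_ky^{x;ij}_{t_k}\big(\bx^{2;ji}_{t_kt_{k+1}}-\E\,\bx^{2;ji}_{t_kt_{k+1}}\big)\\
+\frac12\sum_ky^{x;ii}_{t_k}\big(R_{t_{k+1}}-R_{t_k}\big)+Q^i_\pi .
\end{multline}

Let $|\pi|\to0$. By \eqref{eq:rough}, $S^i_\pi$ tends almost surely to $\int_0^ty^i_r\,\dd\bx^i_r$. By Lemma~\ref{lem:key} with $E=\D^{1,2}$, the step processes $(y^i)^\pi$ converge to $y^i\1_{[0,t)}$ in $\D^{1,2}(\ch)$. Hence $\sk_i((y^i)^\pi)\to\sk_i(y^i\1_{[0,t)})$ in $L^2(\Omega)$, by \eqref{eq:cont}.

On the right-hand side of \eqref{eq:identity}, the double sum tends to $0$ in probability by Proposition~\ref{prop:weighted}, because $\|y^x\|_{V^p}$ is almost surely finite. The next term tends almost surely to the Young integral $\frac12\int_0^ty^{x;ii}_r\,\dd R_r$. Therefore the remaining term $Q^i_\pi$ converges in probability as well. Summing the limits over $i$ gives \eqref{eq:general}.
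\end{proof}

It remains to compare the three conditions. This is one more application of Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:conditions}
Each of the conditions {\rm(A)} and {\rm(B)} implies {\rm(C)}.
\end{lemma}

\begin{proof}
\textbf{Step 1:} A deterministic bound. Let $K:[0,T]^2\to\R$ satisfy $N=N(K)<\infty$. For an interval $I=[a,b)$, consider the $\ch$-valued path $M^I_s=K(\cdot,s)\1_I$. We claim that
\begin{equation}\label{eq:M}
\|M^I\|_{V^p;[0,T]}\le CN|I|^\ga .
\end{equation}
Since $\|K(\cdot,s)\|_{V^p}\le2N$, the bound on $\sup_s\|M^I_s\|_\ch$ follows from \eqref{eq:embed}. Next, fix a partition $(s_k)$ of $[0,T]$ and let $g_k=K(\cdot,s_{k+1})-K(\cdot,s_k)$. By the definition of $N$, the $\ell^p$-valued path $r\mapsto(g_k(r))_k$ has $V^p$ norm at most $2N$. Let $1/m=1/2-1/p$ and $\|\lambda\|_{\ell^m}\le1$. By H\"older's inequality, the $\ell^2$-valued path $r\mapsto(\lambda_kg_k(r))_k$ also has $V^p$ norm at most $2N$. So \eqref{eq:embed} with $E=\ell^2$ gives
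\[
\Big(\sum_k\lambda_k^2\,\|g_k\1_I\|^2_\ch\Big)^{1/2}\le CN|I|^\ga .
\]
The supremum of the left-hand side over $\lambda$ is $\big(\sum_k\|\delta M^I_{s_ks_{k+1}}\|_\ch^p\big)^{1/p}$. This proves \eqref{eq:M}.

\smallskip\noindent
\textbf{Step 2:} (A) implies (C). Apply \eqref{eq:M} with $I=[0,T)$ to the entries of $K(r,s)=\bd_ry_s-\bd_ry_0$, for which $N(K)=\|\bd_0y\|_{\pv}+\|\bd y\|_{\pv;[0,T]^2}$. We find that the $p$-variation of the path $Y_s=(y^i_s,\bd y^i_s)$ in $\R\oplus\ch^d$ is bounded by a random variable $Z\in L^2(\Omega)$. For every partition $(s_k)$, Minkowski's inequality in $\ell^{p/2}$ yields
\begin{equation}\label{eq:minkowski}
\Big(\sum_k\|\delta y^i_{s_ks_{k+1}}\|^p_{1,2}\Big)^{2/p}
=\Big\|\big(\E\|\delta Y_{s_ks_{k+1}}\|^2\big)_k\Big\|_{\ell^{p/2}}
\le\E\Big[\Big(\sum_k\|\delta Y_{s_ks_{k+1}}\|^p\Big)^{2/p}\Big]\le\E Z^2 .
\end{equation}
This is (C). The proof of Theorem~\ref{thm} under the assumptions of \cite{ST} is now complete.

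\smallskip\noindent
\textbf{Step 3:} (B) implies (C). Let $K$ be as in Step 1. In view of \eqref{eq:minkowski}, it is enough to show that $U_s=K(\cdot,s)\1_{[0,s)}$ has $p$-variation at most $CN$ in $\ch$. As $\|U_s\|_\ch\le CN$, we may ignore the point $s=T$. We use the dyadic splitting familiar from the Rademacher--Menshov inequality. For $s<T$, let $s(n)$ be the largest multiple of $2^{-n}T$ not exceeding $s$. Then
\[
U_s=\sum_{n\ge1}U^n_s,\qquad U^n_s=K(\cdot,s)\1_{[s(n-1),s(n))},
\]
since the remainder after $n$ terms has norm at most $CN2^{-n\ga}$. On each of the $2^n$ dyadic intervals of generation $n$, the path $U^n$ either vanishes or equals $M^I$ for one interval $I$ of length $2^{-n}T$. In any partition, at most $2^n$ increments join two different dyadic intervals. So \eqref{eq:M} gives $\|U^n\|_{\pv}\le CN2^{n/p}2^{-n\ga}$, which is summable because $\ga>1/p$.
\end{proof}

The remarks below relate Theorem~\ref{thm} to the earlier statements. Two of them use fractional Brownian motion with Hurst index $H>1/3$. This process satisfies Hypothesis~\ref{hyp}, and for $t_k=kt/n$ relation \eqref{eq:variance} gives
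\begin{equation}\label{eq:fbm}
\sum_k\langle\1_{[0,t_k)},\1_{\Delta_k}\rangle_\ch=\tfrac12\,t^{2H}\big(1-n^{1-2H}\big).
\end{equation}

\begin{remark}[The integral over the simplex]\label{rmk:integral}
Let $y$ be non-anticipating and put $\psi(r,s)=(\bd^i_ry^i_s-y^{x;ii}_s)\1_{\{r<s\}}$. The 2d Young integral of $\psi$ against $R$ is the limit of the sums $\sum_{k,l}\psi(v_l,t_k)R^{t_kt_{k+1}}_{v_lv_{l+1}}$ as both meshes tend to $0$. If $\pi=(t_k)$ is fixed and only $(v_l)$ is refined, these sums tend to $Q^i_\pi$. Hence \eqref{eq:simplex} equals the 2d Young integral almost surely on the event where the latter exists, and \eqref{eq:main} holds there in that sense too.

We do not assert that the 2d Young integral always exists. The argument offered for this in \cite{ST} treats the two parts of $\psi$ separately and takes $y^{x;ii}_s\1_{\{r<s\}}$ to have finite 2d $p$-variation. However, $\1_{\{r<s\}}$ has an increment of modulus $1$ on every diagonal square of a grid, so its 2d $p$-variation is infinite. For $y=x$ and $H<1/2$, both parts of \eqref{eq:Q} diverge by \eqref{eq:fbm}, while their difference is $0$. This is why we keep them together. The corresponding term in \cite{CL2} is also defined as a limit of approximating sums.
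\end{remark}

\begin{remark}[Anticipating integrands]\label{rmk:adapted}
The condition $\bd_ry_s=0$ for $r>s$ is not listed in \cite[Theorem 3.1]{ST}, but the proof there uses it when it replaces $\bd y_{t_k}$ by $\bd y_{t_k}\1_{[0,t_k]}$. Together with (A) it implies that $y$ is non-anticipating in our sense, since $r\mapsto\bd_ry_s-\bd_ry_0$ has $p$-variation at most $\|\bd y\|_{\pv;[0,T]^2}$. The condition cannot be dropped from \eqref{eq:main}. Take $d=1$, $H>1/2$, $t=T$, $y_s\equiv x_T$ and $y^x=0$, so that $\bd y\equiv1$ and (A) holds. The rough and Skorohod integrals differ by $R_T$, whereas the integral over the simplex is $R_T/2$ by \eqref{eq:fbm}. Formula \eqref{eq:general} gives the correct value $Q^1_T=R_T$.
\end{remark}

\begin{remark}[A comparison with \cite{ST}]
Lemma~\ref{lem:key} takes the place of the Young inequalities in two and four variables, of the controlled 2d variation and its super-additivity, and of the diagonal and off-diagonal covariance computations for $\bx^2$. Proposition~\ref{prop:weighted} takes the place of the weighted sum estimate that \cite{ST} adapts from \cite{LT}. That estimate asks the weight to be controlled by $x$ in every $L^q(\Omega)$, which is the reason for the second order expansion of $y$ in \cite{ST}. In \eqref{eq:weighted} the weight is any path of finite $p$-variation.
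\end{remark}

\begin{remark}[A comparison with \cite{HJT} and \cite{CL}]
In both papers $\bd y$ jumps on the diagonal, so the relevant condition is (B). If $y=\nabla f(x)$ with $f\in C^3_b$, then $K(r,s)=y^x_s=\nabla^2f(x_s)$ and $Q^i_\pi=0$. This gives the formula of \cite{HJT} in our range of $p$. If $y$ solves $\dd y=\sigma(y)\,\dd\bx$ under the assumptions of \cite{CL}, then $y^x=\sigma(y)$ and $K(r,s)=J_sJ_r^{-1}\sigma(y_r)$, where $J$ is the Jacobian of the flow. Here $N(K)\le C\|J\|_{V^p}\|J^{-1}\sigma(y)\|_{V^p}$, which is square integrable by the moment bounds of \cite{CLL} used in \cite{CL}. With Remark~\ref{rmk:integral}, Theorem~\ref{thm} then gives the formula of \cite{CL}, without any Malliavin derivative of $y$ of order higher than one.
\end{remark}

\end{document}
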